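\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{sect}[theo]{}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\nonp}{(\text{\rm non-}p)}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathcal{P}}

\title[Isogenies and the Brauer group]{A short proof of the finiteness
theorem for the Brauer group of abelian varieties and K3 surfaces}
\author{Claude}
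\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finitely generated field. Skorobogatov and Zarhin proved that
the Galois-invariant part of the geometric Brauer group is finite for an
abelian variety over $k$ (away from the characteristic), and for a K3
surface over $k$ in characteristic zero. We deduce both results directly
from the finiteness of isogeny classes, by a trace computation that treats
all primes at once. Neither the Tate conjecture, in any of its forms, nor
the semisimplicity of Galois representations is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a field
$k$, and let $\Br(X)=\HH^2_\et(X,\G_m)$. Fix a separable closure $\ov k$ of
$k$, and put $\Ga=\Gal(\ov k/k)$ and $\ov X=X\times_k\ov k$. When $k$ is
finitely generated over its prime subfield, one expects $\Br(\ov X)^\Ga$ to
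be finite, at least away from the characteristic. This would imply the Tate
conjecture for divisors on $X$. Over a number field it would also mean that
only finitely many classes of $\Br(\ov X)$ take part in the Brauer--Manin
obstruction. For abelian varieties and K3 surfaces the finiteness was
established by Skorobogatov and Zarhin \cite{SZ}. The purpose of this note is
to give a simpler proof of their theorems.

We first fix notation. The letter $p$ denotes the characteristic of $k$ if it
is positive, and $p=1$ otherwise; $n$ is always a positive integer prime
to $p$. For an abelian group $M$ we write $M_n$ and $M/n$ for the kernel and
the cokernel of multiplication by $n$, and $M\nonp$ for the union of all the
$M_n$. As usual, $\Br_0(X)$ is the image of $\Br(k)\to\Br(X)$ and $\Br_1(X)$
is the kernel of $\Br(X)\to\Br(\ov X)$.

\begin{theo}\label{tA}
Let $X$ be a torsor under an abelian variety over a field $k$ finitely
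generated over its prime subfield.
\begin{itemize}
\item[(i)] In characteristic $0$, both $\Br(\ov X)^\Ga$ and
$\Br(X)/\Br_1(X)$ are finite.
\item[(ii)] In characteristic $p>0$, both $\Br(\ov X)^\Ga\nonp$ and
$(\Br(X)/\Br_1(X))\nonp$ are finite.
\end{itemize}
\end{theo}

\begin{theo}\label{tK}
For a K3 surface $X$ over a finitely generated extension $k$ of $\Q$, both
$\Br(\ov X)^\Ga$ and $\Br(X)/\Br_0(X)$ are finite.
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{SZ}, except that we allow $p=2$. The
arithmetic results needed for that case were supplied by Zarhin \cite{Z14}.

\begin{rema}\label{red}
Only the assertions about $\Br(\ov X)^\Ga$ need proof. Indeed,
$\Br(X)/\Br_1(X)$ is a subgroup of $\Br(\ov X)^\Ga$, and the
Hochschild--Serre spectral sequence embeds $\Br_1(X)/\Br_0(X)$ in
$\HH^1(k,\Pic(\ov X))$. For a K3 surface the last group is finite, because
$\Pic(\ov X)$ is free of finite rank. Moreover, passing to a finite separable
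extension of $k$ can only enlarge $\Br(\ov X)^\Ga$, so we may do this freely.
\end{rema}

The proof in \cite{SZ} has two halves. Each $\ell$-primary component is shown
to be finite by means of the Tate conjecture and the semisimplicity of
$\HH^2_\et(\ov X,\Q_\ell(1))$. Almost all components are shown to vanish by
means of Zarhin's version of the Tate conjecture modulo $\ell$, together with
a splitting of the N\'eron--Severi group off $\HH^2$. An account of the
subject is given in \cite[Ch.~16]{CTS}. Orr, Skorobogatov and Zarhin
\cite{OSZ} study uniform bounds, again treating large primes and individual
primes separately. Gaudron and R\'emond \cite{GR} obtain explicit bounds for
abelian varieties in characteristic $0$ from the endomorphism ring of an
auxiliary abelian variety.

We use two deep results, and both already underlie \cite{SZ}. One is the
finiteness of isogeny classes (Theorem \ref{isog}), from which the Tate
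conjecture for abelian varieties, its version modulo $\ell$ and
semisimplicity are all derived. The other, needed only for K3 surfaces, is
the Kuga--Satake construction (Theorem \ref{KS}). From the first we prove,
in Proposition \ref{key}, that the Galois invariants of the quotient of
$\End(A_n)$ by the image of $\End(\ov A)$ are killed by an integer
independent of $n$. In both theorems $\Br(\ov X)_n$ maps to such a quotient
with kernel of bounded exponent, and this finishes the proof.

Most of the ingredients are known. Taking the quotient of $A\times A$ by a
graph goes back to Tate \cite{Tate}, and was adapted to finite coefficients
by Zarhin \cite{Z77,Z85}. The trace form is used to split off $\End(\ov A)$
in \cite[Sect.~2]{SZ15}, and a discriminant is used to lift invariants in
\cite[Lemma 2.2]{OSZ}. Our Lemma \ref{two} is \cite[Lemma 2.7]{OSZ}, here
proved in any characteristic. For the passage from abelian varieties to K3
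surfaces compare \cite[Sect.~6]{OSZ}. The simplification comes from the order
of the steps: we project orthogonally to $\End(\ov A)$ \emph{before} taking
the graph. It then remains to show that an endomorphism of $A_n$ is almost
zero, rather than to lift it to an endomorphism of $A$. Lifting requires
further work with the ring $\End(A)$, see \cite[Lemma 9.2 and Sect.~10]{Z08},
whereas vanishing follows by taking one trace.

Section \ref{s2} contains this argument. Theorems \ref{tA} and \ref{tK} are
deduced from it in Sections \ref{s3} and \ref{s4}, respectively.

\section{Isogenies, the trace form and the Brauer group}\label{s2}

\begin{sect}\label{kummer}
The Kummer sequence gives an exact sequence of $\Ga$-modules
\begin{equation}\label{e1}
\Pic(\ov X)\stackrel{c_1}{\longrightarrow}\HH^2_\et(\ov X,\mu_n)
\longrightarrow\Br(\ov X)_n\longrightarrow 0,
\end{equation}
so each $\Br(\ov X)_n$ is finite. Hence $\Br(\ov X)^\Ga\nonp$ is finite as
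soon as one positive integer kills $\Br(\ov X)_n^\Ga$ for all $n$. In
characteristic $0$ we have $\Br(\ov X)\nonp=\Br(\ov X)$, since the Brauer
group of a smooth variety is torsion.
\end{sect}

The following theorem is due to Faltings in characteristic $0$ (see \cite{F}
and \cite[Corollary on p.~211]{F86}), and to Zarhin and Mori in positive
characteristic (see \cite[Thm.~2.1]{Z14} for this formulation).

\begin{theo}\label{isog}
Let $Y$ be an abelian variety over a field $k$ finitely generated over its
prime subfield. The abelian varieties $B$ over $k$ that admit a $k$-isogeny
$B\to Y$ of degree prime to $p$ fall into finitely many $k$-isomorphism
classes.
\end{theo}

Choose an isogeny to $Y$ for each class, and let $d(Y)$ be the product of
their degrees. All that we shall use is that every such $B$ has an isogeny
to $Y$ whose kernel is killed by $d(Y)$.

\begin{sect}\label{trace}
Let $A$ be an abelian variety over $k$, and write $A_n=A(\ov k)_n$. The ring
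$R=\End(\ov A)$ is a free abelian group of finite rank. It has a trace
$\tr:R\to\Z$, whose reduction modulo $n$ is the trace on the free
$\Z/n$-module $A_n$. The form $\tr(rs)$ on $R$ is non-degenerate, because
$\tr(rr')>0$ for $r\neq0$, where $r'$ is the image of $r$ under a Rosati
involution. For these facts see \cite[Sects.~19 and 21]{Mu}. Let $\delta>0$
be the absolute value of the discriminant of this form.

We let $R_{(n)}$ be the image of $R$ in $\End(A_n)$, denote an element of $R$
and its image by the same letter, and define the $\Ga$-module
$$Q_n(A)=\End(A_n)/R_{(n)}.$$
\end{sect}

\begin{prop}\label{key}
Let $A$ be an abelian variety over a field $k$ finitely generated over its
prime subfield. Then one positive integer kills $Q_n(A)^\Ga$ for all $n$. If
$\Ga$ acts trivially on $R$, this integer can be taken to be $d\delta^2$,
where $d=d(A\times A)$.
\end{prop}

\begin{proof}
After a finite separable extension of $k$ we can assume that $\Ga$ acts
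trivially on $R$. Choose a basis $r_1,\dots,r_m$ of $R$. By Cramer's rule
there are $s_1,\dots,s_m\in R$ such that $\tr(r_is_j)$ is $\delta$ for $i=j$
and $0$ for $i\ne j$. Define
$$\pi:\End(A_n)\to R_{(n)},\qquad \pi(f)=\sum_i\tr(r_if)\,s_i .$$
For all $r\in R$, $f\in\End(A_n)$ and $\sigma\in\Ga$ we have
\begin{equation}\label{e2}
\tr(r\,\pi(f))=\delta\tr(rf),\qquad \pi(r)=\delta r,\qquad
\pi(\sigma f\sigma^{-1})=\pi(f).
\end{equation}
The first formula is clear for $r=r_j$. The second holds because
$\sum_i\tr(r_ir)s_i$ and $\delta r$ are elements of $R$ that have the same
pairing with each $r_j$. The third holds because $\sigma$ commutes with the
$r_i$.

Let $f\in\End(A_n)$ represent an element of $Q_n(A)^\Ga$, and put
$g=\delta f-\pi(f)$. For each $\sigma\in\Ga$ the difference
$\sigma f\sigma^{-1}-f$ lies in $R_{(n)}$, so (\ref{e2}) gives
$$\delta(\sigma f\sigma^{-1}-f)=\pi(\sigma f\sigma^{-1}-f)=0.$$
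Thus $g$ commutes with $\Ga$. By (\ref{e2}) we also have
\begin{equation}\label{e3}
\tr(rg)=0\quad\text{for all }r\in R.
\end{equation}

The graph $G=\{(x,gx)\mid x\in A_n\}$ is stable under $\Ga$, so
$B=(A\times A)/G$ is an abelian variety over $k$. Multiplication by $n$ on
$A\times A$ factors through $B$, so Theorem \ref{isog} applies, and there is
an isogeny $B\to A\times A$ with kernel killed by $d$. Composing it with the
quotient map, we get an endomorphism $u$ of $A\times A$ whose kernel on
$\ov k$-points satisfies
$$d\cdot\ker(u)\subset G\subset\ker(u).$$
Write $u(x,y)=(a_1x+b_1y,\ a_2x+b_2y)$ with $a_i,b_i\in R$. The second
inclusion says that $a_i=-b_ig$ on $A_n$. By (\ref{e3}) we get
$$\tr(ra_i)=-\tr(rb_i\,g)=0\quad\text{in }\Z/n,\ \text{for all }r\in R,$$
and therefore $\delta a_i=\pi(a_i)=0$ on $A_n$. Hence $(\delta x,0)\in\ker(u)$
for every $x\in A_n$. Now the first inclusion gives $(d\delta x,0)\in G$,
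that is, $d\delta g=0$. We conclude that
$d\delta^2f=d\delta\,\pi(f)\in R_{(n)}$.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{s3}

\begin{sect}\label{forms}
For an abelian variety $B$ over $k$ and a prime $\ell\ne p$, the ring
$\HH^*_\et(\ov B,\Z_\ell)$ is the exterior algebra on the dual of the Tate
module $T_\ell(B)$, see \cite[Thm.~15.1]{Mi}. So $\HH^2_\et(\ov B,\mu_n)$ is
the $\Ga$-module of alternating forms $B_n\times B_n\to\mu_n$, functorially
for homomorphisms of abelian varieties. We write $\mu_n$ additively.

Let $A^t$ be the dual of an abelian variety $A$, and let $\PP$ be the
Poincar\'e bundle on $A\times A^t$. Since $\PP$ is trivial on $A\times 0$ and
on $0\times A^t$, we have
\begin{equation}\label{e4}
c_1(\PP)\big((x,\xi),(y,\eta)\big)=e(x,\eta)-e(y,\xi)
\end{equation}
for a $\Ga$-equivariant pairing $e:A_n\times A^t_n\to\mu_n$. This pairing is
perfect. (It is the Weil pairing up to sign, but one can argue directly. Up
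to sign, the determinant of the corresponding pairing of $\ell$-adic Tate
modules is the Pfaffian of $c_1(\PP)$, which is the intersection number
$(\PP^{h})/h!$, where $h=2\dim A$. This number is $\chi(\PP)=\pm1$ by
\cite[Sects.~13 and 16]{Mu}.)
\end{sect}

\begin{lem}\label{two}
There is a map of $\Ga$-modules $\Br(\ov A)_n\to Q_n(A\times A^t)$ whose
kernel is killed by $2$.
\end{lem}

\begin{proof}
As $e$ is perfect, each $\omega\in\HH^2_\et(\ov A,\mu_n)$ can be written as
$\omega(x,y)=e(x,f_\omega y)$ for a unique $f_\omega\in\Hom(A_n,A^t_n)$. The
map $\omega\mapsto f_\omega$ is a homomorphism of $\Ga$-modules.

A line bundle $L$ on $\ov A$ defines a homomorphism
$\phi_L:\ov A\to\ov A^t$ such that
$$(1\times\phi_L)^*\PP\simeq(p_1+p_2)^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},$$
where $p_1,p_2:\ov A\times\ov A\to\ov A$ are the projections
\cite[Sects.~8 and 13]{Mu}. Evaluating the Chern classes of both sides on
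$((x,0),(0,y))$ gives $e(x,\phi_Ly)=c_1(L)(x,y)$. Thus $f_{c_1(L)}$ is the
restriction of $\phi_L$. By (\ref{e1}) we obtain a map of $\Ga$-modules
$$\Br(\ov A)_n\longrightarrow
\operatorname{coker}\big[\Hom(\ov A,\ov A^t)\to\Hom(A_n,A^t_n)\big].$$
The target is a direct summand of $Q_n(A\times A^t)$, namely one of its four
matrix blocks. If the class of $\omega$ lies in the kernel, then $f_\omega$
is the restriction of some $v\in\Hom(\ov A,\ov A^t)$. By (\ref{e4}), the line
bundle $M=(1,v)^*\PP$ on $\ov A$ satisfies
$$c_1(M)(x,y)=e(x,vy)-e(y,vx)=\omega(x,y)-\omega(y,x)=2\omega(x,y).$$
Hence $2\omega$ maps to zero in $\Br(\ov A)$.
\end{proof}

\begin{proof}[End of proof of Theorem $\ref{tA}$]
The torsor $X$ has a point over a finite separable extension of $k$, so by
Remark \ref{red} we can assume that $X=A$ is an abelian variety.
Proposition \ref{key} provides an integer $c>0$ that kills
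$Q_n(A\times A^t)^\Ga$ for all $n$. By Lemma \ref{two}, the integer $2c$
kills $\Br(\ov A)_n^\Ga$ for all $n$, and we conclude by \ref{kummer}.
\end{proof}

\section{Proof of Theorem \ref{tK}}\label{s4}

\begin{sect}
Let $X$ be a K3 surface over a finitely generated extension $k$ of $\Q$. Fix
an embedding $\ov k\subset\C$. The lattice $H=\HH^2(X(\C),\Z(1))$ is a Hodge
structure of weight $0$. By the Lefschetz theorem, its subgroup $N$ of
elements of type $(0,0)$ is $\Pic(X_\C)=\Pic(\ov X)$. Since
$\HH^3(X(\C),\Z)=0$, the comparison theorem identifies $H\otimes\Z_\ell$ with
$\HH^2_\et(\ov X,\Z_\ell(1))$ and $H/n$ with $\HH^2_\et(\ov X,\mu_n)$,
compatibly with Chern classes and cup-products. Thus (\ref{e1}) becomes
\begin{equation}\label{e5}
\Br(\ov X)_n=(H/N)/n.
\end{equation}
Let $L\in N$ be the class of an ample line bundle on $X$, and let
$P\subset H$ be its orthogonal complement. Each $P\otimes\Z_\ell$ is stable
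under $\Ga$.

Similarly, for an abelian variety $A$ over $k$ put
$\Lambda=\HH_1(A(\C),\Z)$, so that $\Lambda\otimes\Z_\ell=T_\ell(A)$ and
$\Lambda/n=A_n$. The elements of type $(0,0)$ in $\End(\Lambda)$ form the
ring $\End(A_\C)=\End(\ov A)=R$. Hence
\begin{equation}\label{e6}
Q_n(A)=(\End(\Lambda)/R)/n.
\end{equation}
\end{sect}

The arithmetic Kuga--Satake construction is due to Deligne \cite{D}. We use
it in the now standard form in which $P$ acts by left multiplication on its
Clifford algebra; see \cite[Prop.~5.6]{MP} and \cite[Ch.~16]{CTS}.

\begin{theo}\label{KS}
After a finite extension of $k$, there are an abelian variety $A$ over $k$
and an injective morphism of integral Hodge structures
$\iota:P\to\End(\Lambda)$ such that
$\iota\otimes\Z_\ell:P\otimes\Z_\ell\to\End(T_\ell(A))$ is $\Ga$-equivariant
for every prime $\ell$.
\end{theo}

\begin{proof}[End of proof of Theorem $\ref{tK}$]
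By Remark \ref{red} we can assume that $A$ and $\iota$ exist over $k$.
Consider the morphism of Hodge structures
$$j:H\to\End(\Lambda),\qquad j(h)=\iota\big((L\cdot L)h-(h\cdot L)L\big).$$
Since $L$ and the cup-product are $\Ga$-invariant, $j\otimes\Z_\ell$ is
$\Ga$-equivariant for every $\ell$. Since $\iota$ is injective and $L$ has
type $(0,0)$, the element $j(h)$ has type $(0,0)$ if and only if $h$ does. In
other words, $j^{-1}(R)=N$. So $j$ gives an exact sequence of finitely
generated abelian groups
$$0\to H/N\to\End(\Lambda)/R\to C\to0.$$
Apply the snake lemma to multiplication by $n$. In view of (\ref{e5}) and
(\ref{e6}) we get an exact sequence
$$C_n\to\Br(\ov X)_n\to Q_n(A),$$
in which the second map is $\Ga$-equivariant. Let $t$ be the order of the
torsion subgroup of $C$, and let $c>0$ kill $Q_n(A)^\Ga$ for all $n$
(Proposition \ref{key}). Then $tc$ kills $\Br(\ov X)_n^\Ga$ for all $n$, and
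$\Br(\ov X)^\Ga$ is finite by \ref{kummer}.
\end{proof}

\end{document}
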